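\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{conj}{Conjecture}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\newtheorem{theo}{Theorem}
\newcounter{ndef}
\newcommand{\defi}{\medskip\stepcounter{ndef}\noindent\textbf{Definition \thendef\ }}
\newcounter{nrem}
\newcommand{\rem}{\medskip\stepcounter{nrem}\noindent\textbf{Remark \thenrem\ }}
\newcommand{\demo}{\noindent\textbf{Proof} }
\newcommand{\fin}{\hfill$\Box$\medskip}
\newcommand{\h}{\widehat{h}}
\newcommand{\kb}{\overline{k}}
\newcommand{\Gal}{\textnormal{Gal}}
\newcommand{\SL}{\textnormal{SL}}

\begin{document}

\title{Ramification and height lower bounds\\ on products of elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\hrule
\vspace{.4cm}
\noindent\textbf{Abstract}

\vspace{.2cm}
\noindent Let $E_1,\ldots,E_g$ be elliptic curves over a number field, each having a place of multiplicative reduction at which the others have good reduction. For non-torsion points $P_i\in E_i$ defined over a common extension of degree $D$, we prove that $\h(P_1)\cdots\h(P_g)\gg D^{-6}$, up to a power of $\log D$. The exponent does not depend on $g$. For these products, the conjectures of David--Hindry and David--Philippon therefore hold, up to logarithms, with their exponent multiplied by $6$. When all non-zero multiples of the $P_i$ generate the same field, the height of $(P_1,\ldots,P_g)$ is at least $D^{-1/(g-1)}$ up to logarithms, against the conjectured $D^{-1/g}$. The proof needs no lift of Frobenius.

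\vspace{.4cm}
\hrule
\vspace{.4cm}
\noindent\textit{keywords:} elliptic curves, normalised height, Lehmer problem, ramification
\vspace{.4cm}
\hrule

\section{Introduction}

\noindent On an abelian variety over a number field, the normalised height vanishes exactly on the torsion subvarieties. The next question is how small it can be on the others. David and Philippon \cite{dp} proposed an answer, which we state in the form given by Ratazzi \cite{rat}.

\begin{conj}\label{cdp}\textnormal{(David--Philippon)} Let $L$ be a symmetric ample line bundle on an abelian variety $A$ over a number field $k$. Let $V\subset A$ be $k$-irreducible and not a union of torsion subvarieties, and let $s$ be the dimension of the algebraic subgroup it generates. Then
\[\frac{\h_L(V)}{\deg_L V}\geq c(A,L)(\deg_L V)^{-\frac{1}{s-\dim V}}.\]
\end{conj}

\noindent Ratazzi showed that this follows from a statement about points, the abelian Lehmer problem of \cite{dh}. The obstruction index $\delta_L$ is recalled below.

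\begin{conj}\label{cdh}\textnormal{(David--Hindry)} If $P\in A(\kb)$ has infinite order modulo every proper abelian subvariety, then $\h_L(P)\geq c(A,L)\,\delta_L(P)^{-1}$.
\end{conj}

\noindent For a point of degree $D$ in dimension $g$ this predicts $\h_L(P)\gg D^{-1/g}$, so the exponent should tend to $0$ as $g$ grows. David and Hindry \cite{dh} proved the conjecture up to logarithms for varieties of C.M. type, following Laurent \cite{lau} in dimension one. Their method uses endomorphisms that lift Frobenius.

Without complex multiplication much less is known. Masser's general bound has exponent $2g+1$ (see \cite{gr}). On an elliptic curve with non-integral $j$-invariant, Hindry and Silverman \cite{hs} obtained the exponent $2+\varepsilon$. Mello \cite{mello} recently reached $1+\varepsilon$ on a curve with a supersingular prime, and so on every curve over $\mathbb{Q}$. On a product of curves these results treat one factor at a time, and the exponent stays above $1$ whatever the dimension.

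In what follows we obtain an exponent of the conjectured order $1/g$ for almost all products of elliptic curves. Frobenius is replaced by ramification. A small point on a Tate curve generates a field which is highly ramified at the bad place. At that place, multiplication by a power of the residue characteristic forces many congruences among the conjugates of the points on the \emph{other} curves.

\subsection{Degree and height}

\noindent Let $E_1,\ldots,E_g$ be elliptic curves over a number field $k$, embedded as plane cubics by $L_i=\mathcal{O}(3(0))$. Put $A=\prod E_i$ and $L=\boxtimes L_i$. The Segre embedding $A\subset\mathbb{P}^M$ is projectively normal, and degrees are taken with respect to it. For $I\subset\{1,\ldots,g\}$ we write $A_I=\prod_{i\in I}E_i$, and a subscript $I$ denotes projection to $A_I$. For integers $n_i\geq0$ we put $L(\mathbf{n})=\boxtimes L_i^{n_i}$. The N\'eron--Tate height attached to $L_i$ is $\h$, so that $\h_L(P)=\sum\h(P_i)$.

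For a place $w$ of a number field $K$, let $d_w=[K_w:\mathbb{Q}_w]/[K:\mathbb{Q}]$, and let $|\cdot|_w$ extend a usual absolute value of $\mathbb{Q}$. We fix isomorphisms $[2]^*L_i\simeq L_i^4$ and use the canonical metrics $\|\cdot\|_w$, which make them isometries. At a place of good reduction the canonical metric is a constant multiple of the metric of the smooth model, and the constant is $1$ almost everywhere. If a section $F$ of $L(\mathbf{n})$ does not vanish at $P$, then
\begin{equation}\label{pf}
\sum_w d_w\log\|F(P)\|_w=-\sum_i n_i\h(P_i).
\end{equation}
The norm of a section always means its supremum norm.

\defi The \textit{obstruction index} $\delta_L(P)$ of $P\in A(\kb)$ is the least value of $(\deg_LX)^{1/\textnormal{codim}\,X}$ over the proper $k$-irreducible subvarieties $X$ through $P$. The \textit{essential minimum} $\mu_L^{\textnormal{ess}}(V)$ is the infimum of the $\theta$ for which the points of height at most $\theta$ are dense in $V$.

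\defi The curves $E_1,\ldots,E_g$ \textit{degenerate separately} if, for each $i$, there is a finite place $v_i$ of $k$ at which $j(E_i)$ is not integral and all the other $j$-invariants are integral.

\rem Semistable curves over $\mathbb{Q}$ with pairwise coprime conductors degenerate separately. So do almost all $g$-tuples of Weierstrass equations over $\mathbb{Z}$. Indeed, congruence conditions of density about $1/p$ allow us to take $v_i=p$, and $\sum1/p$ diverges.

\subsection{Results}

\noindent From now on $E_1,\ldots,E_g$ degenerate separately. In particular they have no complex multiplication and are pairwise non-isogenous over $\kb$, so the abelian subvarieties of $A$ are the $A_I$. The letter $c$ denotes positive constants depending only on $k$ and the curves, and $\kappa$ denotes constants depending only on $g$. Their values may change from line to line.

\begin{theo}\label{main} Let $K/k$ be an extension of degree $D$, and let $P_i\in E_i(K)$ be points of infinite order. Then
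\[\h(P_1)\cdots\h(P_g)\geq c\,D^{-6}(\log 3D)^{-\kappa}.\]
If no $P_i$ has two distinct conjugates over $k$ which differ by a torsion point, the exponent $6$ may be replaced by $3$.
\end{theo}

\noindent When the coordinates all generate the same field, the bound is close to optimal.

\begin{theo}\label{same} Let $g\geq2$ and $P\in A(\kb)$. Put $K=k(P)$ and $D=[K:k]$, and suppose that $k(aP_i)=K$ for all $i$ and all $a\geq1$. Then
\[\h_L(P)\geq c\,D^{-\frac{1}{g-1}}(\log 3D)^{-\kappa}.\]
\end{theo}

\noindent The hypothesis holds, for instance, if $K/k$ has no intermediate field and no non-zero multiple of any $P_i$ is rational over $k$. Theorem \ref{main} has the following consequences for the two conjectures.

\begin{coro}\label{cor1} If $P\in A(\kb)$ has infinite order modulo every proper abelian subvariety, then
\[\h_L(P)\geq c\,\delta_L(P)^{-6}\left(\log 3\delta_L(P)\right)^{-\kappa}.\]
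\end{coro}

\begin{coro}\label{cor2} For $V$ and $s$ as in Conjecture \ref{cdp},
\[\frac{\h_L(V)}{\deg_LV}\geq\mu_L^{\textnormal{ess}}(V)\geq c\,(\deg_LV)^{-\frac{6}{s-\dim V}}\left(\log3\deg_LV\right)^{-\kappa}.\]
\end{coro}

\rem These results do not settle the conjectures. Conjecture \ref{cdh}, applied to division points of the $P_i$, predicts the exponent $1$ in Theorem \ref{main}. The bounds of \cite{hs} give $2g+\varepsilon$, and those of \cite{mello} give $g+\varepsilon$ when each curve has a supersingular prime. Thus the first assertion of Theorem \ref{main} improves on them for $g\geq4$ and $g\geq7$ respectively, and Theorem \ref{same} does so for $g\geq3$.

\rem If $V$ lies in no translate of a proper abelian subvariety, Galateau \cite{gal} has a nearly optimal bound. Corollary \ref{cor2} also covers translates, where the problem is arithmetic.

\medskip

\noindent Section \ref{skey} constructs an auxiliary section from ramification. Section \ref{szero} shows that a small point cannot be a zero of such a section. Section \ref{stors} controls the conjugates which differ by torsion.

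After a fixed extension of $k$, we assume that all the $E_i$ are semistable and that $E_i$ has split multiplicative reduction at $v_i$. Throughout, $T$ is an integer larger than a constant depending on $k$ and the curves. In $T^{O(1)}$ the implied constant depends only on $g$.

\section{The key proposition}\label{skey}

\noindent We first need bases of small norm. They are obtained by iterating duplication, an idea also used in \cite{loo}.

\begin{lemma}\label{basis} The space $H^0(A,L(\mathbf{n}))$ has a $k$-basis made of products of sections of the $L_i^{n_i}$, each of norm at most $1$ at the finite places and at most $(2+n_i)^c$ at the infinite ones.
\end{lemma}
\demo It suffices to treat one curve. For $5\leq r\leq8$ we have $H^1(L_i^{r-4})=0$, so $[2]_*L_i^r$ is $0$-regular in the sense of Castelnuovo--Mumford. Hence $H^0(L_i^{4m+r})$ is spanned by the products $s\cdot[2]^*s'$ with $s\in H^0(L_i^r)$ and $s'\in H^0(L_i^m)$. Fix bases in degrees at most $8$, scaled to have norm at most $1$ at the finite places. By induction, $H^0(L_i^n)$ is spanned by products of $O(\log(2+n))$ pull-backs of these sections by powers of $[2]$. Pull-back preserves norms. \fin

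\begin{lemma}\label{frob} Let $B$ be an abelian variety over a finite field of characteristic $p$, and let $N$ be a power of $p$. For every rational function $f$ on $B$, the function $f\circ[N]$ is an $N$-th power. If $p$ is odd and $B$ has a projectively normal embedding by a symmetric bundle $\mathcal{L}$, then $[p]$ is given by $(\varphi_0^p:\cdots:\varphi_M^p)$, where the $\varphi_i$ are forms of degree $p$ with no common zero on $B$.
\end{lemma}
\demo The differential of $f\circ[p]$ is zero, so this function is a $p$-th power. Iterating gives the first claim. It follows that the pull-backs by $[p]$ of the coordinate hyperplanes are of the form $pH_i$, with the $H_i$ linearly equivalent to each other and to $[-1]^*H_i$. The bundle $\mathcal{O}(H_0)\otimes\mathcal{L}^{-p}$ is $p$-torsion, hence algebraically trivial. Being symmetric, it is also $2$-torsion, so it is trivial. \fin

\defi A point $Q$ is \textit{$N$-ramified} at a finite place $v$ of $k$ if the places $w\mid v$ of $k(Q)$ with ramification index $e_w\geq N$ satisfy $\sum[k(Q)_w:k_v]\geq\frac12[k(Q):k]$.

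\medskip

\noindent A point is $N$-ramified as soon as one of its coordinates is. The next lemma is a variant of the averaging argument of \cite{hs}.

\begin{lemma}\label{ram} If $Q\in E_i(\kb)$ has infinite order and is not $N$-ramified at $v_i$, then $\h(Q)\geq cN^{-6}(\log2N)^{-2}$.
\end{lemma}
\demo Write $\frac13\h=\sum d_w\lambda_w$ with the N\'eron functions of \cite[Ch.~VI]{sil}. For $R\geq2$ put $S_w=\sum\lambda_w((a-b)Q)$, the sum being over $1\leq a\neq b\leq R$. At an infinite place $S_w\geq-cR\log R$, by Elkies's inequality \cite[VI.5.1]{lang}. At a place of good reduction $S_w\geq0$. At a multiplicative place, with Tate parameter $q$, let $z$ represent $Q$ and put $x=\log|z|_w/\log|q|_w$. The Fourier series of the second Bernoulli polynomial gives
\[S_w\geq\frac12\log|q^{-1}|_w\Big(\sum_{m\neq0}\frac{1}{2\pi^2m^2}\Big|\sum_{a=1}^Re^{2\pi\sqrt{-1}\,max}\Big|^2-\frac R6\Big).\]
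If $w\mid v_i$ and $e_w<N$, then $mx\in\mathbb{Z}$ for $m=e_w\,\textnormal{ord}_{v_i}(q)$, and this $m$ contributes at least $cR^2/N^2$. Such places have total weight at least $c$. Summing over all places,
\[R^4\,\h(Q)\geq c_1R^2N^{-2}-c_2R\log R.\]
Take $R=\lceil c_3N^2\log2N\rceil$ with $c_3$ large. \fin

\noindent Congruences between ramified conjugates are also used in \cite{mello}, on a single curve. Here we combine them with the fact that only about $\sqrt n$ Laurent coefficients of a theta function of degree $n$ matter on a given circle.

\begin{prop}\label{key} Let $t\in I$, and let $N$ be a power of the residue characteristic of $v_t$. Let $Q\in A_I(\kb)$ be $N$-ramified at $v_t$. Let $0\leq n_i\leq e^T$, $i\in I$, be integers such that
\[N^2\sum_{i\in I}n_i\h(Q_i)\leq1\quad\textnormal{and}\quad\prod_{i\in I}(1+n_i)\geq T^{4g+2}\,\frac{\sqrt{1+n_t}}{N}\,[k(Q):k].\]
Then some non-zero section of $L(\mathbf{n})$, defined over $k$, vanishes at $[N]Q$.
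\end{prop}
\demo Put $v=v_t$ and $K=k(Q)$, and let $\varpi$ be a uniformiser of $k_v$. Fix a place $w\mid v$ of $K$ with $e_w\geq N$. Let $\pi$ be a uniformiser of $K_w$, and let $f_w$ be the residue degree over $v$. Let $R_w$ be the ring of integers of the maximal unramified subextension of $K_w/k_v$. Call a vector \textit{negligible} if its norm is at most $|\varpi|^{T^2}$. We examine, modulo negligible vectors, the values at $[N]Q_i$ of the $k_v$-rational sections of $L_i^{n_i}$ of norm at most $1$.

\medskip
\textit{The factors $i\neq t$.} These have good reduction at $v$. On each smooth Weierstrass model, normalise the coordinates of $[N]Q_i$ so that they are integral and one of them is $1$. Let $y_1,\ldots,y_r$, with $r\leq2g-2$, be the remaining coordinates for all these factors. The products over $i\neq t$ of the values in question lie in $R_w[y_1,\ldots,y_r]\,\xi$, for a fixed vector $\xi$ of norm at most $1$.

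By Lemma \ref{frob}, each $y_j$ is an $N$-th power in $\mathcal{O}_w/\varpi=(R_w/\varpi)[\pi]/(\pi^{e_w})$. So $y_j\in R_w[\pi^N]+\varpi z_j$ for some $z_j\in\mathcal{O}_w$. Modulo $\varpi^{T^2}\mathcal{O}_w$, the ring $R_w[y_1,\ldots,y_r]$ therefore lies in the $R_w$-span of the elements
\[\pi^{Na}\prod_j(\varpi z_j)^{a_j},\qquad0\leq a<T^2e_w/N,\quad0\leq a_j<T^2.\]
There are at most $2T^{4g-2}e_w/N$ of them.

\medskip
\textit{The factor $t$.} Put $\nu=3n_t$ and suppose $\nu>0$. On the Tate curve a section is a Laurent series $\sum a_mz^m$ with $a_m\in k_v$. Its norm at a point with $|z|=|q|^x$ is
\[C^\nu\Big|\sum a_mz^m\Big|\,|q|^{\nu(x^2-x)/2},\]
for a constant $C$ (see \cite[VI.4]{sil}). The norm of the $m$-th term is $\tau_m|q|^{\nu(x-x_m)^2/2}$, where $x_m=\frac12-\frac m\nu$ and $\tau_m$ does not depend on $x$. On a circle, the supremum of a Laurent series is the maximum of its terms. So $\tau_m\leq1$ for a section of norm at most $1$.

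At the point $z$ representing $[N]Q_t$, every term with $\nu(x-x_m)^2\geq2T^2$ is thus negligible. At most $6T\sqrt{1+n_t}$ indices $m$ remain. For each of them, the terms $az^m$ of norm at most $1$, with $a\in k_v$, form a cyclic $\mathcal{O}_v$-module. So we need at most $6T\sqrt{1+n_t}$ generators of norm at most $1$. This also holds if $\nu=0$.

\medskip
\textit{Conclusion.} Let $(s_\alpha)$ be the basis of Lemma \ref{basis}. Modulo negligible vectors, all the $s_\alpha([N]Q)$ lie in an $R_w/\varpi^{T^2}$-module with at most $12T^{4g-1}\sqrt{1+n_t}\,e_w/N$ generators. Since $\sum e_wf_w\leq[K:k]$, the product of these modules over the places considered has at most
\[\exp\left(cT^{4g+1}\sqrt{1+n_t}\,[K:k]/N\right)\]
elements. The basis has at least $\prod(1+n_i)$ members. So two distinct subsums of it have the same image in this product. Their difference $F\neq0$ is negligible at $[N]Q$ at every place considered, and these places have total weight at least $c$.

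The section $F$ has norm at most $1$ at the finite places and at most $e^{cT}$ at the infinite ones. If $F([N]Q)\neq0$, then (\ref{pf}) gives $-1\leq c_1T-c_2T^2$, which is false for large $T$. \fin

\section{A zero lemma for small points}\label{szero}

\noindent The following statement is of Bogomolov type. It is close in spirit to Galateau's theorem \cite{gal}, which also rests on the inseparability of $[\ell]$ modulo $\ell$. The use of Hilbert functions and the control of defining equations follow Amoroso and Viada \cite{av1,av2}.

\begin{prop}\label{zero} There is $\kappa_1=\kappa_1(g)$ with the following property. Let $Q\in A_I(\kb)$, and let $0\leq n_i\leq e^T$ be integers with $\sum n_i\h(Q_i)\leq T^{-\kappa_1}$. Suppose that a non-zero section of $L(\mathbf{n})$, defined over $k$, vanishes at $Q$. Then there is a non-empty $J\subset I$ such that
\[[k(Q_J):k]\leq T^{\kappa_1}\prod_{i\in J}n_i.\]
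\end{prop}

\noindent Let $H(W;m)$ denote the Hilbert function of a reduced closed set $W\subset\mathbb{P}^M$. If $W$ has pure dimension $d$, then by \cite{cha}
\begin{equation}\label{up}
H(W;m)\leq\binom{m+d}{d}\deg W.
\end{equation}
Suppose moreover that $W$ is a union of components of an intersection of hypersurfaces of degree at most $n$. Then by \cite[Corollaire 3]{cp} (see also \cite{av1}), for $m>Mn$,
\begin{equation}\label{low}
H(W;m)\geq\binom{m-Mn+d}{d}\deg W.
\end{equation}

Say that a closed subset of $A$ is \textit{of type $n$} if it is an intersection of divisors of degree at most $n$. Such a set is cut out on $A$ by forms of degree $n$. By B\'ezout's theorem, the degrees of its components have sum at most $cn^g$. Conversely, a proper subset cut out by forms of degree $n$ is of type $cn$. The type is preserved by translation, conjugation and intersection, and it is additive for unions.

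In the next lemma $G$ is a group of transformations $x\mapsto\sigma(x)+u$ of $A(\kb)$, with $\sigma\in\Gal(\kb/k)$ and $u$ a torsion point.

\begin{lemma}\label{cut} Let $n\leq e^{2T}$, and let $Z$ be a finite orbit of $G$ whose points have height $h\leq n^{-1}T^{-\kappa}$. Let $Y$ be a $G$-stable closed set of type $n$. Let $V$ be a component of $Y$ which meets $Z$, has dimension $d\geq1$ and has finite stabiliser. Then some divisor of degree at most $nT^{O(1)}$ contains $Z$ but not $V$.
\end{lemma}
\demo Let $U$ be the union of the $\gamma V$, $\gamma\in G$. It contains $Z$.

\medskip
\textit{Choice of a prime.} The stabiliser of $V$ is $\bigcap_{x\in V}(V-x)$, so its order is at most $c(\deg V)^g\leq e^{cT}$. Call a prime $\ell$ not dividing this order \textit{exceptional} if $\gamma V=V+u$ for some $\gamma\in G$ and some $u$ of order $\ell$. Given $r$ exceptional primes, with elements $\gamma_1,\ldots,\gamma_r$, the varieties $\gamma_1^{\epsilon_1}\cdots\gamma_r^{\epsilon_r}V$ with $\epsilon_j\in\{0,1\}$ are distinct. Indeed, the order of the translating point determines the $\epsilon_j$. Hence $2^r\leq cn^g$ and $r\leq cT$.

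We can therefore choose a prime $\ell\in[T^{M+2},2T^{M+2}]$ which is not exceptional and does not divide the order of the stabiliser. As $T$ is large, $\ell$ is odd and unramified in $k$. For the same reason the chosen models are smooth above $\ell$ and define the canonical metrics there. The map $[\ell]$ is generically injective on $U$, so $W=[\ell]U$ has degree $\ell^{2d}\deg U$.

\medskip
\textit{Equations for $W$.} Let $G'$ be generated by $G$ and the translations by $A[\ell]$. Let $G_0\subset G$ consist of the elements whose Galois part fixes $A[\ell]$ pointwise. It is normal in $G'$, of index $T^{O(1)}$. Put
\[X=G_0V,\qquad\Theta=\{\theta\in G':\theta X\subset Y\},\]
\[Y_1=\bigcap_{\theta\in\Theta}\theta^{-1}Y,\qquad Y_2=\bigcup_{\gamma\in G'}\gamma^{-1}Y_1.\]
Then $V\subset Y_1\subset Y$, and $Y_2$ is $G'$-stable and of type $nT^{O(1)}$. If $V\subset\gamma^{-1}Y_1$, then $X\subset\gamma^{-1}Y_1$, so $\Theta\gamma\subset\Theta$. As $\Theta/G_0$ is finite, $\Theta\gamma=\Theta$ and $\gamma^{-1}Y_1=Y_1$. So $V$ is a component of $Y_2$, and $W$ is a union of components of $[\ell]Y_2$.

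The fibre of $[\ell]$ over a point outside $[\ell]Y_2$ is missed by some divisor of degree $nT^{O(1)}$ containing $Y_2$. The images of these divisors show that $[\ell]Y_2$ is of type $nT^{O(1)}$. By (\ref{low}) there is thus an integer $m\leq nT^{O(1)}$ with
\[R:=H(W;m)\geq c(\ell^2m)^d\deg U.\]
It suffices to find a form $f$ of degree $m$ which vanishes on $[\ell]Z$ but not on $W$. A suitable $G$-translate of the divisor of $[\ell]^*f$ then has the required property. Suppose there is no such form. Then there are points $x_1,\ldots,x_R\in[\ell]Z$, and members $s_1,\ldots,s_R$ of the basis of $H^0(L^m)$ from Lemma \ref{basis}, such that $\Delta=\det(s_a(x_b))\neq0$.

\medskip
\textit{The estimate above $\ell$.} Fix an embedding $\kb\subset\overline{\mathbb{Q}}_\ell$, with valuation ring $\mathcal{O}$ and residue field $\mathbb{F}$. Let $\mathfrak{a}\subset\mathcal{O}[X_0,\ldots,X_M]$ be the ideal generated by the forms which vanish modulo $\ell$ at every point of $[\ell]Z$, taken in primitive coordinates. Let $\mathfrak{b}$ be its image in $\mathbb{F}[X]$.

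Lift to $\mathcal{O}$ the forms $\varphi_i$ which Lemma \ref{frob} provides for $[\ell]$. The forms $f$ of degree $\mu$ over $\mathcal{O}$ with $f(\varphi_0,\ldots,\varphi_M)=0$ on $U$ make up a direct summand of corank at most $H(U;\ell\mu)$. Raising the coefficients of such an $f$ to the power $\ell$ gives an element of $\mathfrak{a}$. Therefore
\[\dim(\mathbb{F}[X]/\mathfrak{b})_\mu\leq H(U;\ell\mu).\]
Now fix a monomial order. If $\prod X_j^{\lfloor a_j/T\rfloor}$ is an initial monomial of $\mathfrak{b}$, then $\prod X_j^{a_j}$ is one of $\mathfrak{b}^T$. The map $(a_j)\mapsto(\lfloor a_j/T\rfloor)$ has fibres of size at most $T^{M+1}$, and it sends degree $m$ to at most $M+1$ different degrees. By (\ref{up}) and the choice of $\ell$,
\[\dim(\mathbb{F}[X]/\mathfrak{b}^T)_m\leq cT^{M+1}(\ell m)^d\deg U\leq R/2.\]
So $\mathcal{O}[X]_m$ has a basis in which all but at most $R/2$ members lie in $\mathfrak{a}^T$. Expanding the $s_a$ in this basis gives $\|\Delta\|\leq\ell^{-TR/2}$.

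\medskip
This holds at every place above $\ell$. At the other places we use Lemma \ref{basis}. The product formula, in the form (\ref{pf}) on $A^R$, then gives
\[\tfrac12T\log\ell\leq c\log(2+m)+m\ell^2h\leq cT+1,\]
provided $\kappa$ is large enough. This is false for large $T$. \fin

\noindent\textbf{Proof of Proposition \ref{zero}} Discard the indices with $n_i=0$. Some remain, since the section vanishes somewhere. Put $n=\max n_i$, and choose integers $r_i$ with $n\leq n_ir_i^2\leq4n$. Let $Z$ and $Y$ be the inverse images, under $\prod[r_i]$, of the Galois orbit of $Q$ and of the divisor of the section. Let $G$ be generated by $\Gal(\kb/k)$ and the translations by $\prod E_i[r_i]$. Then $Z$ is a $G$-orbit of points of height at most $n^{-1}T^{-\kappa_1}$, and $Y$ is $G$-stable and of type $cn$. Fix $z\in Z$.

Starting from $J=I$, we modify $J$ and $Y$. At each stage $Y$ is a proper $G$-stable closed subset of $A_J$, of type $nT^{O(1)}$, containing $Z_J$. Suppose that $z_J$ is not isolated in $Y$, and consider the components of $Y$ through $z_J$.

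If one of them has infinite stabiliser, it is stable under some $E_i$. We then replace $J$ by $J\setminus\{i\}$, which is non-empty because $Y$ is proper. We replace $Y$ by $\{y:E_i\times\{y\}\subset Y\}$. This multiplies the type by at most a constant.

Otherwise we apply Lemma \ref{cut} in $A_J$ to each of these components, and intersect $Y$ with all $G$-translates of the divisors obtained. The dimension of $Y$ at $z_J$ drops.

There are at most $g^2+g$ steps, so one value of $\kappa_1$ permits all these uses of Lemma \ref{cut}. At the end every point of $Z_J$ is isolated in $Y$, and
\[[k(Q_J):k]\prod_{i\in J}r_i^2=\textnormal{Card}\,Z_J\leq\left(nT^{O(1)}\right)^{|J|}.\]
As $n/r_i^2\leq n_i$, the proposition follows. \fin

\section{An upper bound for torsion differences}\label{stors}

\noindent Multiplication by $N$ may identify some conjugates of a point, and this would weaken Proposition \ref{zero}. We therefore pass first to a multiple for which it hardly happens. The cost must be bounded by a power of $D$ independent of $g$.

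Fix $P\in A(K)$, with $[K:k]=D$. Let $\Pi$ be the product of the residue characteristics of $v_1,\ldots,v_g$. The field $k(\Pi^aP_I)$ does not depend on $a$ for large $a$. We call it $K_I$ and put $D_I=[K_I:k]$, with $D_\emptyset=1$. Since $K_{I\cup J}=K_IK_J$,
\begin{equation}\label{sub}
D_{I\cup J}\,D_{I\cap J}\leq D_I\,D_J.
\end{equation}
Let $\Sigma_I$ be the set of $u\in A_I(\kb)$, killed by a power of $\Pi$, such that $P_I+u$ is conjugate to $P_I$ over $k$.

\begin{lemma}\label{mult} For each $I$ there are positive integers $m_i(I)$, $i\in I$, such that:
\begin{enumerate}
\item[(i)] for each $i$, $m_i(I)$ divides the order of $u_i$ for some $u\in\Sigma_I$;
\item[(ii)] the point $(m_i(I)P_i)_{i\in I}$ has degree at most $cD_I$ over $k$.
\end{enumerate}
\end{lemma}
\demo For a prime $p\mid\Pi$, let $p^{a(i,p)}$ be the least power of $p$ which kills the $p$-primary part of $u_i$ for a proportion at least $1/(2g)$ of the $u\in\Sigma_I$. Put $m_i(I)=\prod_pp^{a(i,p)}$. There are at most $g$ primes $p$, so minimality gives (i).

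The group $\Gal(\kb/K_I)$ acts transitively on $P_I+\Sigma_I$. Its elements $\sigma$ for which $p^{a(i,p)}$ kills the $p$-primary part of $\sigma P_i-P_i$ form a subgroup of index at most $2g$. The intersection of these subgroups has index at most $(2g)^{g^2}$ and fixes the point in (ii). \fin

\noindent We now use Serre's open image theorem for a product of pairwise non-isogenous curves without complex multiplication (\cite{ser}; see \cite{lom} for any number of factors). It implies that the image of $\Gal(\kb/k)$ in $\textnormal{GL}_2(\widehat{\mathbb{Z}})^g$, acting on torsion, contains an open subgroup of $\SL_2(\widehat{\mathbb{Z}})^g$.

\begin{lemma}\label{tors} For every chain $\{1,\ldots,g\}=I_0\supset I_1\supset\cdots\supset I_r=\emptyset$,
\[\prod_{s<r}\ \prod_{i\in I_s\setminus I_{s+1}}m_i(I_s)\leq cD.\]
\end{lemma}
\demo Renumber the curves so that each $I_s$ is a final segment of $\{1,\ldots,g\}$. For $i\in I_s\setminus I_{s+1}$ write $m_i=m_i(I_s)$. Put
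\[\alpha_i=[k(P_i,\ldots,P_g):k(P_{i+1},\ldots,P_g)],\]
so that $\prod\alpha_i\leq D$.

Let $H$ be the intersection of the image of $\Gal(\kb/K)$ with $\SL_2(\widehat{\mathbb{Z}})^g$. It has index at most $cD$. Let $H_i$ be the $i$-th projection of the subgroup of $H$ which is trivial in the positions after $i$. Let $\beta_i$ be its index in $\SL_2(\widehat{\mathbb{Z}})$. Then $\prod\beta_i$ is the index of $H$.

By Lemma \ref{mult}(i), some conjugate of $(P_i,\ldots,P_g)$ has the form $(P_i+u_i,\ldots,P_g+u_g)$, where the $u_j$ are torsion points and $u_i$ has order $m\geq m_i$. Replacing $u_i$ by any point of $H_iu_i$, and keeping the other coordinates, gives another conjugate. The orbit of $u_i$ under $\SL_2(\widehat{\mathbb{Z}})$ has $m^2\prod_{p\mid m}(1-p^{-2})\geq m^2/2$ elements. Hence $\alpha_i\geq m_i^2/(2\beta_i)$. Multiplying these inequalities gives $\prod m_i^2\leq cD^2$. \fin

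\section{Proof of Theorem \ref{main}}

\noindent We may discard the indices with $\h(P_i)>1$. By Northcott's theorem we may assume that $D$ is large. Put
\[T=\lceil7\log D\rceil,\qquad x_i=\min\{\h(P_i)^{-1},D^7\}\geq1,\qquad y_i=x_i^{1/3}T^{-\kappa_3},\]
where $\kappa_3=\kappa_3(g)$ is chosen below. Put also $\kappa_2=4g+3+g(\kappa_1+1)$.

\begin{lemma}\label{desc} Every non-empty $I$ has a proper subset $J$ such that
\[\prod_{i\in I\setminus J}y_i\leq\frac{D_I}{D_J}\prod_{i\in I\setminus J}m_i(I).\]
\end{lemma}
\demo Write $m_i=m_i(I)$. If $m_i>y_i$ for some $i$, take $J=I\setminus\{i\}$. So assume that $b_i=y_i/m_i\geq1$ for all $i\in I$.

We use the usual maximality argument for submodular functions. Choose a real vector $(\nu_i)_{i\in I}$ which is maximal subject to
\[1\leq\nu_i\leq b_i\quad\textnormal{and}\quad\prod_{i\in J}\nu_i\leq D_J\ \textnormal{ for all }J\subset I.\]
By (\ref{sub}), the sets $J$ giving equality are closed under union. Let $J$ be the largest one. By maximality $\nu_i=b_i$ for $i\notin J$, so $D_J\prod_{I\setminus J}b_i\leq D_I$. This proves the lemma unless $J=I$. Suppose then that $\prod_I\nu_i=D_I$.

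Choose $t\in I$ with $y_t$ minimal. Let $N$ be the least power of the residue characteristic of $v_t$ with $N\geq T^{\kappa_2}b_t^{1/2}$. Put
\[Q=(m_iP_i)_{i\in I},\qquad n_i=\lfloor\nu_iT^{-\kappa_1-1}\rfloor\leq e^T.\]
We have $\h(Q_i)\leq m_i^2/x_i$, $m_i\leq y_i$ and $b_t\leq y_i$. Therefore
\begin{align*}
N^6(\log2N)^2\,\h(Q_t)&\leq T^{O(1)}b_t^3m_t^2/x_t\leq T^{O(1)-3\kappa_3},\\
N^2n_i\,\h(Q_i)&\leq T^{O(1)}b_tb_im_i^2/x_i\leq T^{O(1)-3\kappa_3},
\end{align*}
with implied constants independent of $\kappa_3$. Take $\kappa_3$ large. By the first line and Lemma \ref{ram}, $Q$ is $N$-ramified at $v_t$. By the second, $N^2\sum n_i\h(Q_i)\leq T^{-\kappa_1}$. Moreover, Lemma \ref{mult}(ii) and the choice of $N$ give
\[\prod_{i\in I}(1+n_i)\geq T^{-g(\kappa_1+1)}D_I\geq T^{4g+2}\,\frac{\sqrt{1+n_t}}{N}\,[k(Q):k].\]
So Proposition \ref{key} provides a section vanishing at $[N]Q$, and Proposition \ref{zero} applies to this point. The integers $Nm_i$ divide a power of $\Pi$. We thus obtain a non-empty $J'\subset I$ with
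\[D_{J'}\leq[k([N]Q_{J'}):k]\leq T^{\kappa_1}\prod_{i\in J'}n_i<\prod_{i\in J'}\nu_i\leq D_{J'},\]
a contradiction. \fin

\noindent Apply Lemma \ref{desc} repeatedly, from $I_0=\{1,\ldots,g\}$ down to the empty set. The quotients $D_I/D_J$ have product at most $D$. By Lemma \ref{tors}, the integers $m_i(I)$ which occur have product at most $cD$. Hence $\prod y_i\leq cD^2$, that is,
\[x_1\cdots x_g\leq D^6\,T^{O(1)}.\]
For large $D$ this forces $x_i<D^7$, so $x_i=\h(P_i)^{-1}$ for every $i$. This proves the first assertion. Under the hypothesis of the second, every $\Sigma_I$ is reduced to $0$. Then all the $m_i(I)$ equal $1$ and $\prod y_i\leq D$, which gives the exponent $3$. \fin

\section{Proof of Theorem \ref{same}}

\noindent We may again assume that $D$ is large, and we keep $T$ and $\kappa_2$. Let $N$ be the least power of the residue characteristic of $v_1$ with $N\geq T^{\kappa_2}$. Put
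\[n_1=0,\qquad n_i=\lfloor D^{\frac1{g-1}}T^{-\kappa_1-1}\rfloor\quad(i\geq2).\]
The hypothesis implies that $P_1$ has infinite order. Suppose that $\h_L(P)\leq D^{-1/(g-1)}T^{-\kappa}$ with $\kappa$ large. By Lemma \ref{ram}, $P$ is $N$-ramified at $v_1$. Proposition \ref{key} applies with $t=1$, and then Proposition \ref{zero} applies to $[N]P$. For some non-empty $J$ we get
\[D=[k([N]P_J):k]\leq T^{\kappa_1}\prod_{i\in J}n_i<D,\]
a contradiction. \fin

\section{Proof of Corollary \ref{cor1}}

\noindent The hypothesis means that no $P_i$ is a torsion point. Put $\delta=\delta_L(P)$. Apply (\ref{up}) to a subvariety realising $\delta$, and compare with $h^0(L^n)=(3n)^g$. This gives an integer $1\leq n\leq c\delta$ and a non-zero section of $L^n$ over $k$ vanishing at $P$.

Take $T=\lceil c\log3\delta\rceil$ with $c$ large. If $n\h_L(P)>T^{-\kappa_1}$ we are done. Otherwise Proposition \ref{zero} gives a non-empty $J$ with $[k(P_J):k]\leq T^{\kappa_1}n^{|J|}$. Theorem \ref{main}, for the curves indexed by $J$, then yields
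\[\h_L(P)^{|J|}\geq\prod_{i\in J}\h(P_i)\geq n^{-6|J|}\,T^{-O(1)}.\]
\fin

\section{Proof of Corollary \ref{cor2}}

\noindent We follow the reduction of \cite{rat}. The first inequality is one half of Zhang's theorem, recalled in \cite[Th\'eor\`eme 2]{rat}:
\[\mu_L^{\textnormal{ess}}(V)\leq\frac{\h_L(V)}{\deg_LV}\leq(\dim V+1)\,\mu_L^{\textnormal{ess}}(V).\]
The subgroup generated by $V$ has neutral component $A_J$, with $|J|=s>\dim V$, and its projection to $A_J$ is finite. So $V_J$ has the same dimension as $V$ and lies in no union of proper torsion subvarieties of $A_J$. Its degree and essential minimum are at most those of $V$.

Let $\varepsilon>0$. By the density theorem \cite[Th\'eor\`eme 1]{rat}, $V_J$ contains a point $P$ of infinite order modulo every proper abelian subvariety of $A_J$, such that
\[\h_L(P)\leq\frac{\h_L(V_J)}{\deg_LV_J}+\varepsilon\leq g\,\mu_L^{\textnormal{ess}}(V)+\varepsilon.\]
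The obstruction index of $P$ in $A_J$ is at most $(\deg_LV)^{1/(s-\dim V)}$. Apply Corollary \ref{cor1} and let $\varepsilon$ tend to $0$. \fin

\begin{thebibliography}{99}

\bibitem{av1} F. Amoroso and E. Viada, Small points on subvarieties of a torus, \textit{Duke Math. J.} 150 (2009).

\bibitem{av2} F. Amoroso and E. Viada, Small points on rational subvarieties of tori, \textit{Comment. Math. Helv.} 87 (2012).

\bibitem{cha} M. Chardin, Une majoration de la fonction de Hilbert et ses cons\'equences pour l'interpolation alg\'ebrique, \textit{Bull. Soc. Math. France} 117 (1989).

\bibitem{cp} M. Chardin and P. Philippon, R\'egularit\'e et interpolation, \textit{J. Algebraic Geom.} 8 (1999); erratum, 11 (2002).

\bibitem{dh} S. David and M. Hindry, Minoration de la hauteur de N\'eron--Tate sur les vari\'et\'es ab\'eliennes de type C.M., \textit{J. Reine Angew. Math.} 529 (2000).

\bibitem{dp} S. David and P. Philippon, Minorations des hauteurs normalis\'ees des sous-vari\'et\'es de vari\'et\'es ab\'eliennes, \textit{Contemp. Math.} 210 (1998).

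\bibitem{gal} A. Galateau, Une minoration du minimum essentiel sur les vari\'et\'es ab\'eliennes, \textit{Comment. Math. Helv.} 85 (2010).

\bibitem{gr} \'E. Gaudron and G. R\'emond, Nombre de petits points sur une vari\'et\'e ab\'elienne, \textit{J. Inst. Math. Jussieu} (2025).

\bibitem{hs} M. Hindry and J. H. Silverman, On Lehmer's conjecture for elliptic curves, \textit{S\'eminaire de Th\'eorie des Nombres, Paris 1988--1989}, Birkh\"auser, 1990.

\bibitem{lang} S. Lang, \textit{Introduction to Arakelov Theory}, Springer, 1988.

\bibitem{lau} M. Laurent, Minoration de la hauteur de N\'eron--Tate, \textit{S\'eminaire de Th\'eorie des Nombres, Paris 1981--1982}, Birkh\"auser, 1983.

\bibitem{lom} D. Lombardo, An explicit open image theorem for products of elliptic curves, \textit{J. Number Theory} 168 (2016).

\bibitem{loo} N. R. Looper, Arakelov--Green's functions for dynamical systems on projective varieties, arXiv:2404.06981.

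\bibitem{mello} J. Mello, An elliptic Lehmer bound of exponent one at a supersingular prime, arXiv:2611.32749.

\bibitem{rat} N. Ratazzi, Densit\'e de points et minoration de hauteur, \textit{J. Number Theory} 106 (2004); arXiv:math/0304046.

\bibitem{ser} J.-P. Serre, Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques, \textit{Invent. Math.} 15 (1972).

\bibitem{sil} J. H. Silverman, \textit{Advanced Topics in the Arithmetic of Elliptic Curves}, Springer, 1994.

\end{thebibliography}

\end{document}
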